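\documentclass[english]{amsart}
\usepackage{mathtools,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}[1]{\,\mathrm{d}#1}

\begin{document}

\title[Escape rates for geodesic flows]{Escape rates for geodesic flows: second order asymptotics and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geodesic flow of a closed negatively curved manifold is opened by removing finitely many small balls of equal radius from the manifold. For every choice of centres the escape rate is shown to be $h-\kappa h^2+o(h^2)$, where $h$ is the flux through the holes and $\kappa$ is a renormalised sum over the geodesic segments along which the centres see each other. This proves, for geodesic flows, the expansion predicted by Bunimovich and Dettmann, and it identifies the corrections caused by periodic orbits. The error term cannot be improved. As an application, the escape rates of holes in an arbitrarily small open set determine the manifold up to isometry, both among orientable surfaces and among real analytic manifolds of any dimension.
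\end{abstract}

\section{Introduction}

When a hole is cut into the phase space of a chaotic system, the mass that has not yet fallen into it usually decays exponentially, and the exponent is the escape rate \cite{PY}. For shrinking holes the leading term of this rate is understood in considerable generality \cite{KL,BY,FP,HY}, and dispersing billiards with small holes are analysed in \cite{DWY,Can}. Terms of higher order have been computed for systems with an explicit symbolic description, such as Markov shifts \cite{CKD}, the doubling map \cite{De13} and the Gauss map \cite{He}. Dreher and Kesseb\"ohmer \cite{DK} obtained them for special flows with a locally constant ceiling over a Markov shift. There the second order term records the lengths of periodic orbits, which suggests asking how much of a closed flow can be recovered from its escape rates.

The natural holes of a mechanical system are not cylinder sets. They are small in position but absorb all directions. For such holes Bunimovich and Dettmann \cite{BD} derived a formal expansion. Its first term is the flux $h$ through the hole, and its second term is a sum of correlations of order $h^2$, up to corrections from periodic orbits which were left undetermined. They proposed it as a means of observing a closed system through small windows. A rigorous version, for dispersing billiards, is posed as an open problem in \cite{De10}. No second order formula for holes of this kind seems to have been proved for any hyperbolic flow.

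This paper proves the expansion, and solves the associated inverse problem, for geodesic flows in negative curvature. Let $M$ be a closed negatively curved manifold of dimension $n+1$ and volume $V$, and let $H_r$ be the $r$-neighbourhood of a finite set $Q\subset M$. The main result (Theorem~\ref{thm:main}) is that, for \emph{every} $Q$, the escape rate of the Liouville measure satisfies
\begin{equation}\label{eq:intro}
\begin{gathered}
\rho(H_r)=h-\kappa(Q)\,h^2+o(h^2)\qquad(r\to0),\\
\kappa(Q)=\lim_{T\to\infty}\Biggl(\frac{V}{\sigma|Q|^2}\sum_{\substack{c\text{ visible}\\ \ell(c)\le T}}\frac1{J(c)}-T\Biggr).
\end{gathered}
\end{equation}
The sum runs over the geodesic segments $c$ that start and end in $Q$ and do not meet $Q$ in between, $\ell(c)$ is the length, $\sigma$ is the volume of the unit $n$-sphere, and $J(c)$ is the Jacobian of polar coordinates along $c$. On a hyperbolic manifold $J(c)=\sinh^n\ell(c)$. For one hole in a surface the formula reads
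\[
\rho(B_r(q))=\frac{2r}{V}-\frac{4\kappa(\{q\})}{V^2}\,r^2+o(r^2).
\]
The term of order $h^2\log(1/h)$ found in \cite{De13,DK} is absent.

Section~\ref{sec:survival} shows that the escape rate exists for small $r$ (Proposition~\ref{prop:exists}), and that survival for an arbitrarily long time is almost independent of an earlier event, with a \emph{relative} error (Proposition~\ref{prop:decouple}). The only deep input is exponential mixing \cite{Do,Li}. Its use goes back to the thickening argument of Margulis \cite{Ma}, and the induction is modelled on the proof of the Lov\'asz local lemma \cite{EL}.

In Section~\ref{sec:visible} the early returns to the hole are counted (Proposition~\ref{prop:returns}). The difficulty is that three centres can be almost aligned in exponentially many ways. It is overcome by a volume estimate which needs no Diophantine condition (Lemma~\ref{lem:blocked}).

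Formula \eqref{eq:intro} is proved in Section~\ref{sec:second}, where separating events by time gaps follows the practice of hitting time statistics, as in \cite{HY}. It yields the law of \cite{BD} for the interaction of two holes (Corollary~\ref{cor:two}). No rate can replace the $o(h^2)$ (Proposition~\ref{prop:sharp}).

Section~\ref{sec:inverse} treats the inverse problem. The escape rates for at most four holes, placed in an arbitrarily small open set $U$, determine $M$ up to isometry among smooth orientable surfaces and among real analytic manifolds (Theorem~\ref{thm:inverse}). The escape rates reveal which geodesics return to $U$, though not how long they travel. The closest results concern scattering data of manifolds with strictly convex boundary \cite{Gu17b,GGJ}. They do not apply here, since the complement of a small ball has concave boundary. For surfaces the last step is the theorem of Otal and Croke \cite{Ot,Cr}.

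Billiards are not covered by this paper, and the inverse problem for smooth metrics in dimension at least three is left open.

\section{Preliminaries}

Throughout, $M=\Gamma\backslash\wt M$ is a closed connected smooth Riemannian manifold of dimension $n+1\ge2$ and volume $V$, with sectional curvatures in $[-b^2,-a^2]$, where $0<a\le b$. The geodesic flow on the unit tangent bundle $\pi:SM\to M$ is denoted by $\Phi_t$ and the Liouville probability measure by $\mu$. The volumes of the unit ball in $\mathbb R^n$ and of the unit $n$-sphere are $\omega$ and $\sigma$. The positive constants $C$ and $\eta$ may change from line to line.

\subsection{Jacobi fields}
A normal Jacobi field satisfies $|Y|''\ge a^2|Y|$, and the distance between two geodesics of $\wt M$ is a convex function. For $x\ne y$ in $\wt M$ let $J(x,y)$ be the density of volume in polar coordinates at $x$, so that $\mathrm dy=J(x,y)\dx t\dx v$ for $y=\exp_x(tv)$. For a geodesic segment $c$ in $M$, $J(c)$ is the value at the endpoints of a lift.

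\begin{lem}\label{lem:J}
\begin{enumerate}
\item Along rays from $x$ the derivative of $\log J(x,\cdot)$ is at least $na$.
\item $J(x,y)=J(y,x)$, and $J(x,y)\ge(2a)^nJ(x,z)J(z,y)$ for $z\in(x,y)$.
\item For each $\delta>0$, both $\log J(x,y)$ and the unit vector at $x$ pointing to $y$ have bounded derivatives on $\{d(x,y)\ge\delta\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell=d(x,y)$. In a parallel normal frame along $[x,y]$ let the matrices $A,B$ solve the Jacobi equation $A''+RA=0$ with $A(0)=0$, $A'(0)=1$ and $B(\ell)=0$, $B'(\ell)=-1$. Then $J(x,y)=\det A(\ell)$ and $J(y,x)=\det B(0)$. By comparison, the symmetric matrix $S=A'A^{-1}$ lies between $a\coth at$ and $b\coth bt$, which gives (1). The Wronskian $B^{T}A'-B'^{T}A=B^T(S-B'B^{-1})A$ is constant. It equals $B(0)^T$ at $0$ and $A(\ell)$ at $\ell$, and $S-B'B^{-1}\ge2a$. Taking determinants gives (2).

For (3), the upper bound on $S$ takes care of moving an endpoint along the segment. Consider therefore a variation, with parameter $s$, whose Jacobi field $Y$ is normal with $|Y(0)|,|Y(\ell)|\le1$. Then $|Y(t)|\le g(t)\coloneqq e^{-at}+e^{-a(\ell-t)}$, and $|Y'|\le Cg$ by interpolation with the Jacobi equation. This proves the claim on the unit vector. Choose the parallel frames $e_i$ with $|\nabla_se_i|\le C|Y'|$ at $t=\ell/2$. From $|\nabla_t\nabla_se_i|\le C|Y|$ one gets $|\nabla_se_i|\le Cg$, and hence $\|\partial_sR\|\le Cg$. By the Riccati equation, $W=\partial_sS$ satisfies $W'=-SW-WS-\partial_sR$ and $W(0)=0$. As $S\ge a$, it follows that $|\partial_s\log J|\le n\int_0^\ell\|W\|\le C\int_0^\ell g\le C$.
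\end{proof}

\subsection{The measure on geodesics}
Let $\nu$ be the measure on the oriented geodesics of $\wt M$ for which the lift of $\mu$ is $\nu\otimes\mathrm dt$. If a geodesic is described by its point $x$ and direction $v$ on a hypersurface, or by its points $x,y$ on two hypersurfaces, then
\begin{equation}\label{eq:flux}
\mathrm d\nu=\frac{|\cos\theta_x|}{\sigma V}\dx x\dx v=\frac{|\cos\theta_x\cos\theta_y|}{\sigma V J(x,y)}\dx x\dx y .
\end{equation}
Here $\theta_x,\theta_y$ are the angles with the normals, and $\mathrm dx,\mathrm dy$ are the area elements.

\subsection{Mixing}
\begin{fact}[\cite{Li}; for surfaces \cite{Do}]\label{fact:mix}
For each $\alpha\in(0,1)$ there are $C,\eta>0$ such that all $\alpha$-H\"older functions $f,g$ on $SM$ and all $t\ge0$ satisfy
\[
\Bigl|\int f\cdot g\circ\Phi_t\dx\mu-\mu(f)\mu(g)\Bigr|\le Ce^{-\eta t}\|f\|_\alpha\|g\|_\alpha .
\]
\end{fact}

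The next statement is the local product structure of $\mu$. It expresses the absolute continuity of the invariant foliations and the H\"older continuity of their holonomies and Jacobians; see \cite{An} and the appendices of \cite{Li}.

\begin{fact}\label{fact:product}
For some $\alpha\in(0,1)$, $SM$ is covered by finitely many open charts $\Theta:D_1\times D_2\to SM$, with balls $D_1\subset\mathbb R^n$ and $D_2\subset\mathbb R^{n+1}$, such that $\Theta^{\pm1}$ are $\alpha$-H\"older, the sets $\Theta(D_1\times\{y\})$ are strong stable plaques, and the sets $\Theta(\{x\}\times D_2)$ are weak unstable plaques. In each chart $\mu=k(x,y)\dx x\dx y$, where $k$ is $\alpha$-H\"older and bounded away from zero.
\end{fact}

Let $d^s$ be the distance within strong stable leaves, measured along horospheres, so that $d(\pi\Phi_tv,\pi\Phi_tw)\le e^{-at}d^s(v,w)$ for $t\ge0$. The point of the following lemma is that its error is proportional to the measure of a set which may be arbitrarily small and complicated.

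\begin{lem}\label{lem:mix}
There are $C,\beta,\eta>0$ with the following property. Let $0<\eps<1$, let $X\subset SM$ be compact, and let $X'$ be a Borel set containing $\{v: d^s(v,X)\le\eps\}$. Let $f:SM\to[0,1]$ have Lipschitz constant at most $\lambda\ge1$, let $L\ge0$, and put $\delta=C\lambda\eps^{-\beta}e^{-\eta L}$. Then
\[
\int_{\Phi_{-L}X}f\dx\mu\le(\mu(f)+\delta)\,\mu(X'),\qquad
\int_{\Phi_{-L}X'}f\dx\mu\ge\mu(f)\mu(X)-\delta\mu(X').
\]
\end{lem}

\begin{proof}
Put $f_L=f\circ\Phi_{-L}-\mu(f)$. Fix a Lipschitz partition of unity subordinate to the charts. Let $\psi$ be one of its members, supported in $\Theta(K_1\times K_2)$ with $K_i\subset D_i$ compact. For $y\in K_2$ and an $\alpha$-H\"older function $\chi$ supported in $K_1$ one has
\begin{equation}\label{eq:plaque}
\Bigl|\int\chi(x)f_L(\Theta(x,y))\dx x\Bigr|\le C\lambda e^{-\eta L}\|\chi\|_\alpha .
\end{equation}
To see this, average over $y$ against a bump function $\zeta$ of integral one and width $\vartheta$. Since $\Phi_{-L}$ is uniformly Lipschitz along weak unstable plaques, the integral changes by $O(\lambda\vartheta^\alpha\|\chi\|_\alpha)$. The average is the $\mu$-integral of $f_L$ against $(\chi\zeta/k)\circ\Theta^{-1}$, a function of $\alpha^2$-H\"older norm $O(\vartheta^{-n-2}\|\chi\|_\alpha)$. Fact~\ref{fact:mix}, with $\vartheta$ a suitable exponentially small function of $L$, gives \eqref{eq:plaque}.

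Let $g=\max\{0,1-2d^s(\cdot,X)/\eps\}$, so that $1_X\le g\le1_{X'}$. For fixed $y$ the function $\chi_y=(\psi gk)(\cdot,y)$ has $\|\chi_y\|_\alpha\le C/\eps$. If it is not identically zero, then $X'$ contains a ball of radius $\eps^{1/\alpha}/C$ in $D_1\times\{y\}$. The set of these $y$ thus has measure at most $C\eps^{-n/\alpha}\mu(X')$. Integrating \eqref{eq:plaque} over $y$ and summing over $\psi$ gives $|\int gf_L\dx\mu|\le\delta\mu(X')$ with $\beta=1+n/\alpha$. Both inequalities follow.
\end{proof}

\section{The escape rate and the survival probability}\label{sec:survival}

Fix a finite non-empty set $Q\subset M$. Let $\wt Q\subset\wt M$ be its preimage and $\ell_0$ the least distance between distinct points of $\wt Q$. The hole is $H_r=H_r(Q)\coloneqq\{x\in M:d(x,Q)<r\}$. In this section the constants, and the required smallness of $r$, depend only on $M$, on $|Q|$ and on a lower bound for $\ell_0$.

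\begin{defn}
For a compact interval $I$ put $m_I(v)\coloneqq\min_{s\in I}d(\pi\Phi_sv,Q)$. Let $X[s,t]\coloneqq\{m_{[s,t]}\ge r\}$, with $X[s,t]\coloneqq SM$ if $t<s$. The \emph{survival probability} is $P(t)\coloneqq\mu(X[0,t])$, and the \emph{escape rate} is
\[
\rho(H_r)\coloneqq\lim_{t\to\infty}-\frac1t\log P(t).
\]
\end{defn}

By \eqref{eq:flux}, the vectors that point out of $H_r$ along $\partial H_r$ carry a measure, again called $\nu$, whose total mass is the \emph{flux}
\begin{equation}\label{eq:h}
h=h(r)\coloneqq\frac{\omega}{\sigma V}\operatorname{area}(\partial H_r)=\frac{|Q|\,\omega r^n}{V}\bigl(1+O(r^2)\bigr).
\end{equation}
For such a vector let $\varphi$ be the time until its geodesic enters $H_r$ again. Outside the hole, $\Phi$ is thus a special flow with ceiling $\varphi$. A vector not in $X[0,t]$ either lies over the hole at time $t$ or has a last exit time $t-s\in[0,t]$. Hence
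\begin{equation}\label{eq:lastexit}
1-P(t)=\mu(\pi^{-1}H_r)+\int_0^t\bigl(h-\nu(\varphi\le s)\bigr)\dx s,\qquad \mu(\pi^{-1}H_r)=O(hr).
\end{equation}

For $I\subset[-1,\ell]$ with $\ell\ge0$, the Lipschitz constant of $m_I$ is at most $Ce^{b\ell}$. Moreover,
\begin{equation}\label{eq:annulus}
\mu(|m_I-r|\le\delta)\le C(1+|I|)\,\delta\qquad(0<\delta\le r).
\end{equation}
Indeed, if the minimum is attained at an end of $I$, the corresponding footpoint lies in a shell of volume $O(\delta)$. Otherwise the geodesic makes, at a time in $I$, a closest approach to $Q$ at a distance in $[r-\delta,r+\delta]$, and such approaches occur at the rate $h(r+\delta)-h(r-\delta)=O(\delta)$.

Survival sets are not unions of stable plaques, so they have to be compared with slightly perturbed sets. Put $\eps\coloneqq r^{4n}$ and, for $|j|\le1$,
\[
X^j_t\coloneqq\bigl\{v: d(\pi\Phi_sv,Q)\ge r-j\eps e^{-as}\text{ for }0\le s\le t\bigr\},\qquad P^j(t)\coloneqq\mu(X_t^j).
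\]
These sets are compact, increase with $j$, and equal $SM$ for $t<0$. For $j<j'$ the $d^s$-neighbourhood of $X^j_t$ of size $(j'-j)\eps$ lies in $X^{j'}_t$.

\begin{lem}\label{lem:apriori}
For small $r$ and all integers $t$,
\[
P(t-1)\le e^{Ch}P(t)\qquad\text{and}\qquad P^1(t)-P^{-1}(t)\le C\eps P(t).
\]
\end{lem}

\begin{proof}
Both statements are trivial for $t<0$. Let $t\ge0$ and assume the weaker bounds $P(k-1)\le e^{\sqrt h}P(k)$ and $P^1(k)\le2P(k)$ for all integers $k<t$. It suffices to deduce the lemma at $t$ with constants independent of $t$, because for small $r$ this implies the weaker bounds at $t$.

If $e^{-aL}\le1/2$, then $X[L,t]$ and $X^1_t$ both lie in $\Phi_{-L}X^{1/2}_{t-L}$. By Lemma~\ref{lem:mix}, the integral of $f$ over either set is at most
\begin{equation}\label{eq:upper}
\bigl(\mu(f)+C\lambda\eps^{-\beta}e^{-\eta L}\bigr)P^1(t-L).
\end{equation}

First let $f$ be a piecewise linear function of $m_{[0,1]}$ that is $1$ below $r$ and $0$ above $2r$. Then $\lambda\le C/r$, and $\mu(f)\le Ch$ by \eqref{eq:lastexit} for the radius $2r$. With a suitable integer $L=O(\log(1/r))$ one obtains
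\begin{align*}
P(t-1)-P(t)&=\mu\bigl(X[1,t]\setminus X[0,t]\bigr)\le\int_{X[L,t]}f\dx\mu\\
&\le ChP^1(t-L)\le 2Che^{\sqrt hL}P(t-1).
\end{align*}
Since $\sqrt hL\to0$, the first statement follows.

Next, each $v\in X^1_t\setminus X^{-1}_t$ satisfies $|m_{I_k}(v)-r|\le\eps e^{-ak}$ for some integer $0\le k\le t$, where $I_k=[k,k+1]\cap[0,t]$. By \eqref{eq:annulus} the indicator of this event is dominated by a function $f_k$ with $\mu(f_k)\le C\eps e^{-ak}$ and $\lambda\le C\eps^{-1}e^{(a+b)k}$. Apply \eqref{eq:upper} with suitable integers $L_k=O(k+\log(1/r))$. For small $r$,
\begin{align*}
P^1(t)-P^{-1}(t)&\le\sum_{k}C\eps e^{-ak}P^1(t-L_k)\\
&\le 2C\eps P(t)\sum_{k\ge0}e^{-ak+\sqrt hL_k}\le C'\eps P(t).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:exists}
The escape rate $\rho(H_r)$ exists for all small $r$.
\end{prop}

\begin{proof}
Cover $SM$ by finitely many compact boxes $\Theta(K_1\times K_2)$ of positive measure whose plaques have diameter much smaller than $\eps$. Let $s,t\ge2$ be integers. In one box let $K_1'$ be the projection of $X[-t,0]$ to $K_1$, and $K_2'$ the projection of $X[0,s]$ to $K_2$. Then $\Theta(K_1\times K_2')\subset X^1_s$. Any $w\in\Theta(K_1'\times K_2)$ arises from a point of $X[-t,0]$ by short moves along a strong unstable leaf and along the flow, so that $-\Phi_{-1}w\in X^1_{t-2}$. As $v\mapsto-v$ preserves $\mu$, the part of $X[-t,s]$ in the box has measure at most $C|K_1'||K_2'|\le C_rP^1(t-2)P^1(s)$, with $C_r$ depending on $r$. Lemma~\ref{lem:apriori} now gives $P(t+s)\le C_r'P(t)P(s)$. The limit exists along the integers by subadditivity, and along the reals by monotonicity.
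\end{proof}

\begin{prop}\label{prop:decouple}
There is an integer $\Lambda\ge2$ such that the following holds for small $r$. Let $\log(1/r)\le\ell\le r^{-1/2}$, and let $E$ be a Boolean combination of at most four sets $X[s,s']$ with $-1\le s\le s'\le\ell$. Then for all integers $t\ge L\ge\Lambda\ell$,
\[
\bigl|\mu(E\cap X[L,t])-\mu(E)P(t-L)\bigr|\le h^3P(t-L).
\]
\end{prop}

\begin{proof}
Approximate each indicator $1_{\{m_I\ge r\}}$ from above and below by piecewise linear functions of $m_I$, with transition width $\eps$. Combine these by maxima, minima and $f\mapsto1-f$. This yields $f^-\le1_E\le f^+$ with $\lambda\le C\eps^{-1}e^{b\ell}$ and, by \eqref{eq:annulus}, $\mu(f^+-f^-)\le C\ell\eps$. If $\Lambda$ is large, then $\delta\le\eps$ in Lemma~\ref{lem:mix}. Applying it to the pairs $X^0_{t-L}\subset X^1_{t-L}$ and $X^{-1}_{t-L}\subset X^0_{t-L}$ gives
\[
\mu(f^-)P^{-1}(t-L)-\eps P(t-L)\le\mu(E\cap X[L,t])\le(\mu(f^+)+\eps)P^1(t-L).
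\]
The claim follows from Lemma~\ref{lem:apriori}, since $\ell\eps=o(h^3)$.
\end{proof}

\section{Visible geodesic segments}\label{sec:visible}

\subsection{Counting with weights}
For $p,q\in M$ and an interval $I\subset(0,\infty)$ let $N_{p,q}(I)$ be the sum of $1/J(c)$ over the geodesic segments $c$ from $p$ to $q$ with $\ell(c)\in I$.

\begin{lem}\label{lem:count}
There is a symmetric function $G:M\times M\to\mathbb R$ such that, uniformly in $p,q$ and $T\ge1$,
\[
\frac V\sigma N_{p,q}((0,T])=T+G(p,q)+O(e^{-\eta T}).
\]
The function $q\mapsto G(q,q)$ is continuous.
\end{lem}

\begin{proof}
For functions $f,g$ on $M$, polar coordinates give
\begin{equation}\label{eq:polar}
\iint f(x)g(y)N_{x,y}(I)\dx x\dx y=\sigma V\int_I\int (f\circ\pi)\,(g\circ\pi\circ\Phi_t)\dx\mu\dx t .
\end{equation}
Let $I\subset[T,T+1]$, and let $f,g$ be bump functions of integral one and width $\vartheta$ at $p$ and $q$. Moving the endpoints of a segment within their supports changes its length by at most $2\vartheta$ and, by Lemma~\ref{lem:J}, its weight by a factor $1+O(\vartheta)$. Apply \eqref{eq:polar} and Fact~\ref{fact:mix} to $I$ enlarged and shrunk by $2\vartheta$ at both ends. This gives $N_{p,q}(I)=\sigma|I|/V+O(\vartheta+\vartheta^{-C}e^{-\eta T})$. A suitable $\vartheta$ makes the error exponentially small in $T$, and summation over consecutive intervals proves the formula. Finally, $G(q,q)$ is the uniform limit as $T\to\infty$ of the continuous functions $\int_T^{T+1}(\frac V\sigma N_{q,q}((0,s])-s)\dx s$.
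\end{proof}

\begin{rem}\label{rem:kernel}
By \eqref{eq:polar}, $V^{-2}\iint G(x,y)f(x)g(y)\dx x\dx y$ is the integral over $t\in[0,\infty)$ of the covariance of $f\circ\pi$ and $g\circ\pi\circ\Phi_t$. Thus $G$ is the continuous time form of the correlation sums in \cite{BD}. Off the diagonal it is, up to normalisation, the kernel of Guillarmou's operator $\Pi_0$ \cite{Gu17a}.
\end{rem}

\begin{defn}
A \emph{$Q$-segment} is an oriented geodesic segment $c$ in $M$ of positive length with both ends in $Q$. Its \emph{weight} is $w(c)\coloneqq V/(\sigma|Q|^2J(c))$. Let $[p,q]$ be a lift of $c$, and let $\delta\ge0$. Then $c$ is \emph{$\delta$-blocked} if some point of $\wt Q\setminus\{p,q\}$ has distance at most $\delta$ from $[p,q]$. It is \emph{blocked} if it is $0$-blocked, and \emph{visible} otherwise.
\end{defn}

\begin{lem}\label{lem:blocked}
For $0\le\delta\le\ell_0/4$ and $1\le T\le T'$, the $\delta$-blocked $Q$-segments with length in $[T,T']$ have total weight at most $C(e^{-aT/4}+\delta T'^2)$.
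\end{lem}

\begin{proof}
Fix $z\in\wt Q$, a direction $v$ at $z$, an angle $\theta\ge0$ and $k\in\mathbb N_0$. The points $q\in\wt Q\setminus\{z\}$ with $k\le d(z,q)<k+1$ that are seen from $z$ within the angle $\theta$ of $v$ satisfy
\begin{equation}\label{eq:sector}
\sum_q\frac1{J(z,q)}\le C(\theta+e^{-ak})^n .
\end{equation}
Indeed, the balls $B_{\ell_0/2}(q)$ are disjoint and have volume bounded below. On each of them $J(z,\cdot)$ is comparable to $J(z,q)$, and each subtends an angle $O(e^{-ak})$ at $z$. Integrating $1/J(z,\cdot)$ over their union in polar coordinates gives \eqref{eq:sector}.

Now let $z\in\wt Q\setminus\{p,q\}$ be within $\delta$ of $[p,q]$. Apply Lemma~\ref{lem:J}(2) at the nearest point of $[p,q]$, and use Lemma~\ref{lem:J}(3) to move from that point to $z$. One obtains $J(p,q)\ge J(z,p)J(z,q)/C$, and the directions of $p$ and $q$ at $z$ are opposite up to an angle $C\delta$. Modulo $\Gamma$ there are only $|Q|$ choices of $z$. At the cost of a factor two assume $d(z,p)\le d(z,q)$. Then $k\coloneqq\lfloor d(z,q)\rfloor$ lies between $T/2-1$ and $T'+\ell_0$.

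For fixed $z$ and $k$, the sum of $1/J(z,p)$ over the possible $p$ is $O(k+1)$, by \eqref{eq:sector} with $\theta=\pi$. For each $p$, the sum of $1/J(z,q)$ over the possible $q$ is $O(\delta+e^{-ak})$, by \eqref{eq:sector} with $\theta=C\delta$. Summing $(k+1)(\delta+e^{-ak})$ over $k$ proves the lemma.
\end{proof}

With $\delta=0$ one sees that the blocked segments have finite total weight. Together with Lemma~\ref{lem:count} this shows that the limit in \eqref{eq:intro} exists, and that
\begin{equation}\label{eq:kappa}
\kappa(Q)=\frac1{|Q|^2}\sum_{p,q\in Q}G(p,q)-\sum_{c\text{ blocked}}w(c).
\end{equation}

\begin{lem}\label{lem:generic}
The configurations $Q$ of a given cardinality that possess a blocked segment lie in a countable union of smooth hypersurfaces.
\end{lem}

\begin{proof}
There are countably many choices for the three lifts involved. Suppose $z\in(p,q)$. Move the point of $Q$ below $z$ in such a way that $z$ has unit velocity orthogonal to $[p,q]$, and keep the other points of $Q$ fixed. Then $p$ and $q$ move with speed at most one. By $|Y|''\ge a^2|Y|$, the normal velocity of the segment $[p,q]$ at $z$ is strictly less than one. So some component of the normal displacement of $z$ from $[p,q]$ has non-zero derivative, and its zero set is locally a hypersurface.
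\end{proof}

\subsection{Early returns}

\begin{prop}\label{prop:returns}
Fix $K>1$. As $r\to0$ one has, uniformly in $s$,
\begin{align*}
\nu(\varphi\le s)&=O\bigl(h^2(1+s)\bigr)&&\text{for }0\le s\le K\log(1/r),\\
\nu(\varphi\le s)&=h^2\bigl(s+\kappa(Q)+o(1)\bigr)&&\text{for }\log(1/r)\le s\le K\log(1/r).
\end{align*}
\end{prop}

\begin{proof}
For a $Q$-segment $c$ with lift $[p,q]$ let $\mathcal G(c)$ be the set of geodesics that meet $B_r(p)$ and later $B_r(q)$. Uniformly in $c$,
\begin{equation}\label{eq:pair}
\nu(\mathcal G(c))=\frac{\omega^2r^{2n}}{\sigma VJ(c)}\bigl(1+O(r)\bigr)=h^2w(c)\bigl(1+O(r)\bigr).
\end{equation}
To see this, consider the discs through $p$ and $q$ that are the exponential images of balls in the normal spaces of $[p,q]$. A geodesic that crosses both discs of radius $r$ belongs to $\mathcal G(c)$. Conversely, by Lemma~\ref{lem:J}(3), a member of $\mathcal G(c)$ makes an angle $O(r)$ with the direction of $[p,q]$ near both ends. It therefore crosses both discs of radius $r+Cr^2$. On these discs $J$ equals $J(c)(1+O(r))$, so \eqref{eq:pair} follows from \eqref{eq:flux} and \eqref{eq:h}.

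The measure $\nu(\varphi\le s)$ is the sum over $c$ of the measure of those members of $\mathcal G(c)$ whose piece between the two balls avoids the lifted hole and has length at most $s$. This length differs from $\ell(c)$ by at most $2r$. By convexity, a segment from $B_r(p)$ to $B_r(q)$ stays at distance less than $r$ from $[p,q]$ when both are parametrised by $[0,1]$. Consequently, if $c$ is blocked, then \emph{every} member of $\mathcal G(c)$ meets a third ball in between. If $c$ is not $2r$-blocked, then none does. Thus
\[
(1-Cr)\sum_{\substack{c\text{ not }2r\text{-blocked}\\ \ell(c)\le s-2r}}w(c)\le\frac{\nu(\varphi\le s)}{h^2}\le(1+Cr)\sum_{\substack{c\text{ visible}\\ \ell(c)\le s+2r}}w(c).
\]
The upper bound gives the first claim. In the second range it equals $s+\kappa(Q)+o(1)$, since $rs\to0$.

For the lower bound it remains to show that the visible but $2r$-blocked segments of length at most $s$ have total weight $o(1)$. Fix $T\ge1$. For small $r$ none of the finitely many visible segments of length at most $T$ is $2r$-blocked. By Lemma~\ref{lem:blocked} the longer ones contribute $O(e^{-aT/4}+rs^2)$. Now let $r\to0$ and then $T\to\infty$.
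\end{proof}

\section{Second order asymptotics}\label{sec:second}

A heuristic argument explains the result. If visits to the hole were independent, a proportion of about $hs$ of the departing geodesics would return within a short time $s$. By Proposition~\ref{prop:returns} the true proportion is larger by $\kappa h$. These surplus returns are wasted on geodesics that have already escaped, so the effective flux should be $h(1-\kappa h)$.

\begin{thm}\label{thm:main}
Let $M$ be a closed connected manifold of negative sectional curvature, and let $Q\subset M$ be finite and non-empty. Then $\rho(H_r)$ exists for all small $r$, and
\[
\rho(H_r)=h-\kappa(Q)\,h^2+o(h^2)\qquad(r\to0),
\]
where $h$ is the flux \eqref{eq:h} and $\kappa(Q)$ is given by \eqref{eq:intro} or, equivalently, by \eqref{eq:kappa}.
\end{thm}

\begin{proof}
Existence is Proposition~\ref{prop:exists}. Put $\kappa=\kappa(Q)$ and $L_j=\Lambda^j\lceil\log(1/r)\rceil$ for $j=1,2,3$, and let $\Delta(t)\coloneqq P(t)-P(t+1)$. Below, $t$ is an integer and all error terms are uniform in $t$. From \eqref{eq:lastexit} and Proposition~\ref{prop:returns} one obtains
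\begin{equation}\label{eq:short}
\begin{gathered}
\Delta(0)=h+O(h^2),\qquad \Delta(L_j)=h-h^2\bigl(L_j+\tfrac12+\kappa\bigr)+o(h^2),\\
1-P(s)=hs+o(h)\quad\text{for }0\le s\le L_3 .
\end{gathered}
\end{equation}
Lemma~\ref{lem:apriori} gives
\begin{equation}\label{eq:ratio}
P(t-L_j)=\bigl(1+O(hL_3)\bigr)P(t).
\end{equation}

Consider the events
\[
E_0=X[0,0]\setminus X[-1,0],\qquad E_1=E_0\setminus X[0,L_1],\qquad E_2=E_1\setminus X[L_1,L_2].
\]
Proposition~\ref{prop:decouple} applies to $E_j$ with $L=L_{j+1}$. By invariance of $\mu$ one has $\Delta(t)=\mu(E_0\cap X[0,t])$. In particular $\mu(E_0)=\Delta(0)$ and
\[
\mu(E_1)=\Delta(0)-\Delta(L_1)=O(h^2L_1).
\]
For $t\ge L_1$ put $e(t)\coloneqq\mu(E_1\cap X[L_1,t])$. The set $E_0\cap X[L_1,t]$ is the disjoint union of $E_0\cap X[0,t]$ and $E_1\cap X[L_1,t]$. Hence
\begin{equation}\label{eq:rec}
\Delta(t)+e(t)=\bigl(\Delta(0)+O(h^3)\bigr)P(t-L_1).
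\end{equation}
Using this at $t=L_2$, together with \eqref{eq:short}, one finds
\begin{align*}
\mu(E_2)&=\mu(E_1)-e(L_2)\\
&=\Delta(0)\bigl(1-P(L_2-L_1)\bigr)-\bigl(\Delta(L_1)-\Delta(L_2)\bigr)+O(h^3)\\
&=h^2(L_2-L_1)-h^2(L_2-L_1)+o(h^2)=o(h^2).
\end{align*}

Now let $t\ge L_3$. The set $E_1\cap X[L_2,t]$ is the disjoint union of $E_1\cap X[L_1,t]$ and $E_2\cap X[L_2,t]$. Therefore
\begin{align*}
0\le\mu(E_1\cap X[L_2,t])-e(t)&\le\mu(E_2\cap X[L_3,t])\\
&\le(\mu(E_2)+h^3)P(t-L_3)=o(h^2)P(t).
\end{align*}
Proposition~\ref{prop:decouple} for $E_1$ and \eqref{eq:ratio} then give $e(t)=(\mu(E_1)+o(h^2))P(t)$. Inserting this into \eqref{eq:rec} yields
\begin{equation}\label{eq:final}
\frac{\Delta(t)}{P(t)}=\Delta(0)\Bigl(\frac{P(t-L_1)}{P(t)}-1\Bigr)+\Delta(L_1)+o(h^2).
\end{equation}
By \eqref{eq:short} and \eqref{eq:ratio} the right-hand side is $h+O(h^2L_3)$. For $t\ge L_3+L_1$ this improves \eqref{eq:ratio} to
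\[
\frac{P(t-L_1)}{P(t)}=\prod_{k=t-L_1}^{t-1}\Bigl(1-\frac{\Delta(k)}{P(k)}\Bigr)^{-1}=1+hL_1+O(h^2L_3^2).
\]
A second use of \eqref{eq:final} gives $\Delta(t)/P(t)=h-(\kappa+\frac12)h^2+o(h^2)$. Thus
\[
-\log\frac{P(t+1)}{P(t)}=h-\kappa h^2+o(h^2)
\]
uniformly for $t\ge L_3+L_1$. Averaging over $t$ completes the proof.
\end{proof}

In view of Remark~\ref{rem:kernel}, the following is the interaction formula \cite[(21)]{BD} for geodesic flows. By Lemma~\ref{lem:generic} its hypothesis holds for almost all pairs.

\begin{cor}\label{cor:two}
If $p\ne q$ and no $\{p,q\}$-segment is blocked, then
\[
\rho\bigl(B_r(p)\cup B_r(q)\bigr)=\rho(B_r(p))+\rho(B_r(q))-2G(p,q)\Bigl(\frac{\omega r^n}{V}\Bigr)^2+o(r^{2n}).
\]
\end{cor}

\begin{proof}
The flux is additive, and the last sum in \eqref{eq:kappa} vanishes for all three holes.
\end{proof}

If $q$ lies on a closed geodesic, then the iterates of this geodesic are blocked, and $\kappa(\{q\})<G(q,q)$. So $\kappa$ is discontinuous on a dense set, and closed geodesics \emph{speed up} the escape at second order, whereas periodic points slow it down in \cite{BY,KL}. These jumps also rule out any error estimate valid at all points.

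\begin{prop}\label{prop:sharp}
Let $\theta$ be a positive function with $\theta(r)\to0$ as $r\to0$. For all $q$ in a residual subset of $M$,
\[
\limsup_{r\to0}\frac{\rho(B_r(q))-h+\kappa(\{q\})h^2}{\theta(r)h^2}=\infty .
\]
\end{prop}

\begin{proof}
Let $O_k$ be the set of $q$ for which some $r<1/k$ satisfies $\rho(B_r(q))>h-G(q,q)h^2+k\theta(r)h^2$. Let $q_0$ lie on a closed geodesic, and write $\kappa(\{q_0\})=G(q_0,q_0)-3\delta$ with $\delta>0$. By Theorem~\ref{thm:main} there is $r<1/(2k)$ with $\theta<\delta/k$ on $(0,2r]$ and
\[
\rho(B_r(q_0))>h-(G(q_0,q_0)-2\delta)h^2 .
\]
The ball of radius $r+d(q,q_0)$ about $q$ contains $B_r(q_0)$. By monotonicity of $\rho$ and continuity of the flux and of $G(q,q)$, a neighbourhood of $q_0$ lies in $O_k$. Closed geodesics are dense, so $\bigcap_kO_k$ is residual. Finally, $\kappa(\{q\})=G(q,q)$ on a residual set by Lemma~\ref{lem:generic}.
\end{proof}

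\section{The inverse problem}\label{sec:inverse}

Let $M'=\Gamma'\backslash\wt M'$ be a second closed connected negatively curved manifold. Its associated objects carry a prime.

\begin{thm}\label{thm:inverse}
Let $U\subset M$ be non-empty, open and connected, and let $\iota$ be an isometry of $U$ onto an open subset of $M'$. Assume that
\[
\rho(H_r(Q))-\rho'(H_r(\iota Q))=o(r^{2n})\qquad(r\to0)
\]
for every $Q\subset U$ with at most four points. If $M$ and $M'$ are both orientable surfaces, or both real analytic, then $\iota$ extends to an isometry $M\to M'$.
\end{thm}

A local isometry on a connected set is determined by its restriction to any open subset. One may therefore assume that $U$ is a small ball with centre $o$. It is identified with $\iota U$, and with one lift in each of $\wt M$ and $\wt M'$ whose translates have disjoint closures. By Theorem~\ref{thm:main} and \eqref{eq:h}, the first order terms give $V=V'$. The fluxes then agree, and the second order terms give
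\begin{equation}\label{eq:samekappa}
\kappa(Q)=\kappa'(Q)\qquad\text{for }Q\subset U,\ 1\le|Q|\le4 .
\end{equation}

\subsection{Recovering the returning geodesics}

\begin{lem}\label{lem:four}
Let $|Q|=4$. Some geodesic passes through all points of $Q$ if and only if
\[
\sum_{\emptyset\ne Q_1\subset Q}(-1)^{|Q_1|}|Q_1|^2\kappa(Q_1)>0 .
\]
\end{lem}

\begin{proof}
Insert \eqref{eq:intro}. The terms linear in $T$ cancel, because $\sum(-1)^{|Q_1|}|Q_1|^2=0$. For a $Q$-segment $c$ let $\mathsf e$ be its set of endpoints and $\mathsf i$ the set of points of $Q$ that it meets at interior times. It is a visible $Q_1$-segment exactly if $\mathsf e\subset Q_1\subset Q\setminus\mathsf i$. Its total coefficient is therefore $(-1)^{|\mathsf e|}$ if $\mathsf e=Q\setminus\mathsf i$, and zero otherwise. So the sum equals
\[
\frac V\sigma\Bigl(\sum_{c\in\mathcal C_2}\frac1{J(c)}-\sum_{c\in\mathcal C_1}\frac1{J(c)}\Bigr),
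\]
where $\mathcal C_j$ is the set of segments with $\mathsf e=Q\setminus\mathsf i$ and $|\mathsf e|=j$. All of these are blocked, so both series converge. If no geodesic contains $Q$, both are empty.

If a geodesic contains $Q$, then a minimal subsegment containing $Q$ belongs to $\mathcal C_2$. A member of $\mathcal C_1$ is a loop that ends at its first return to its starting point. Stopping it as soon as it has met the other three points defines an injection $\mathcal C_1\to\mathcal C_2$, which strictly decreases $J$ by Lemma~\ref{lem:J}(1). The difference is thus positive.
\end{proof}

For $\gamma\in\Gamma\setminus\{1\}$ and $p,q\in U$ put $\ell_\gamma(p,q)\coloneqq d(p,\gamma q)$.

\begin{prop}\label{prop:branches}
There is a bijection $F:\Gamma\to\Gamma'$ with $F(1)=1$ and $F(\gamma^{-1})=F(\gamma)^{-1}$ such that, for $\gamma\ne1$ and $p,q\in U$,
\[
\mathrm d\ell_\gamma=\mathrm d\ell'_{F(\gamma)}\qquad\text{and}\qquad J(p,\gamma q)=J'(p,F(\gamma)q).
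\]
\end{prop}

\begin{proof}
Call a maximal geodesic arc in $U$ a chord. Two distinct chords meet in at most one point.

First, distinct chords $s_1,s_2$ that lie on one geodesic of $M$ also lie on one geodesic of $M'$. Fix distinct points $p_i\in s_i$. By \eqref{eq:samekappa} and Lemma~\ref{lem:four}, for all $q_i\in s_i$ such that the four points are distinct, some compact geodesic segment of $M'$ contains $p_1,p_2,q_1,q_2$. Countably many segments suffice for this, as only countably many geodesics join $p_1$ and $p_2$. By Fubini's theorem one of them contains infinitely many points of both $s_1$ and $s_2$. It meets $U$ along finitely many chords, so $s_1$ and $s_2$ are among them.

Fix $\gamma\ne1$. The geodesic through $p$ and $\gamma q$ determines a chord at $p$ and a chord at $q$. These are distinct unless $p$ and $q$ lie on the axis of $\gamma$. For all other $(p,q)$ there is therefore $\gamma'\in\Gamma'\setminus\{1\}$ with
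\[
\nabla_p\ell_\gamma=\pm\nabla_p\ell'_{\gamma'},\qquad\nabla_q\ell_\gamma=\pm\nabla_q\ell'_{\gamma'} .
\]
By Baire's theorem, the open sets on which this holds with fixed $\gamma'$ and fixed signs have dense union in $U\times U$. On such a set both signs are positive, because the Hessian of a distance function is positive semidefinite and non-zero. Also $J(p,\gamma q)=J'(p,\gamma'q)$ there, since $1/J(p,\gamma q)$ is the product of the non-zero singular values of the derivative of $q\mapsto\nabla_p\ell_\gamma(p,q)$. By Lemma~\ref{lem:J}(1) this leaves only finitely many $\gamma'$. Hence finitely many of the closed sets $Z(\gamma')=\{\mathrm d\ell_\gamma=\mathrm d\ell'_{\gamma'}\}$ cover $U\times U$.

If $(p,q)\in Z(\gamma_1')\cap Z(\gamma_2')$ with $\gamma_1'\ne\gamma_2'$, then the geodesic through $p$ and $\gamma_1'q$ is the axis of $\gamma_2'\gamma_1'^{-1}$. So the overlaps lie in finitely many products of two chords. These have codimension $2n\ge2$, and their complement is connected and dense. It follows that $Z(\gamma')=U\times U$ for exactly one $\gamma'\eqqcolon F(\gamma)$. Exchanging $M$ and $M'$ gives the inverse map. Uniqueness and $\ell_{\gamma^{-1}}(p,q)=\ell_\gamma(q,p)$ give $F(\gamma^{-1})=F(\gamma)^{-1}$.
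\end{proof}

\subsection{Recovering the manifold}
Three classical results are needed.

\begin{fact}[{\cite[Chapter VI, \S6]{KN}}]\label{fact:analytic}
An isometry between connected open subsets of two complete simply connected real analytic Riemannian manifolds extends to a global isometry.
\end{fact}

\begin{fact}[\cite{HP}]\label{fact:C1}
The horocycle foliations of a closed negatively curved surface are $C^1$. Consequently, if the circle at infinity is identified with the circle of directions at $o$, then $\Gamma$ acts on it by $C^1$ diffeomorphisms. Each $\gamma\ne1$ has exactly two fixed points, and its derivatives there are the multipliers of the corresponding closed geodesic, which differ from $1$.
\end{fact}

\begin{fact}[\cite{Ot,Cr}]\label{fact:otal}
If an isomorphism between the fundamental groups of two closed orientable negatively curved surfaces preserves translation lengths, then it is induced by an isometry.
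\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
In the analytic case use Fact~\ref{fact:analytic} to identify $\wt M$ with $\wt M'$. By Proposition~\ref{prop:branches}, $\gamma q$ and $F(\gamma)q$ lie on a common ray from every $p\in U$, so they coincide. As this holds for all $q\in U$, one has $F(\gamma)=\gamma$. Thus $\Gamma=\Gamma'$, as required.

Now let $M$ and $M'$ be orientable surfaces. Identify both circles at infinity with the circle $\mathbb S$ of directions at $o$.

\emph{Step 1: $F$ is coarsely Lipschitz.} In polar coordinates $(t,\theta)$ at $o$ the metric of $\wt M$ is $\mathrm dt^2+e^{2\lambda}\mathrm d\theta^2$, where $\lambda=\log J(o,\cdot)$. By Lemma~\ref{lem:J}, $(\lambda,\theta)$ are coordinates on $\wt M\setminus\{o\}$, and on $\{\lambda\ge0\}$ one has $a\le\partial_t\lambda\le C$ and $|\partial_\theta\lambda|\le Ce^\lambda$. So the metric is uniformly equivalent there to $\mathrm d\lambda^2+e^{2\lambda}\mathrm d\theta^2$. The same holds for $\wt M'$. By Proposition~\ref{prop:branches}, the points $\gamma o$ and $F(\gamma)o$ have the same coordinates $(\lambda,\theta)$. Therefore
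\begin{equation}\label{eq:coarse}
d'(F(\gamma_1)o,F(\gamma_2)o)\le Cd(\gamma_1o,\gamma_2o)+C,
\end{equation}
and $\gamma_ko\to\xi\in\mathbb S$ implies $F(\gamma_k)o\to\xi$.

\emph{Step 2: $\Gamma=\Gamma'$ as groups acting on $\mathbb S$.} Fix $\alpha\in\Gamma$. Apply \eqref{eq:coarse} to $\gamma^{-1}$ and $(\alpha\gamma)^{-1}$, and use that $F$ commutes with inversion. This shows that $F(\alpha\gamma)F(\gamma)^{-1}$ ranges over a finite set $\mathcal E\subset\Gamma'$ as $\gamma$ ranges over $\Gamma$. Given $\xi\in\mathbb S$, choose $\gamma_ko\to\xi$ such that $F(\alpha\gamma_k)=\alpha'F(\gamma_k)$ for a fixed $\alpha'\in\mathcal E$. In the limit $\alpha\xi=\alpha'\xi$. So $\alpha$ agrees at each point of $\mathbb S$ with some member of $\mathcal E$.

By Fact~\ref{fact:C1}, two distinct members agree at only two points, and their derivatives differ there. On each arc between the finitely many such points, $\alpha$ coincides with a single member. Since $\alpha$ is $C^1$, the members belonging to adjacent arcs have the same value and derivative at the common endpoint, and so they are equal. Thus $\alpha\in\Gamma'$. The reverse inclusion follows by symmetry. Both actions are faithful, so this identifies the two fundamental groups.

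\emph{Step 3: the translation lengths agree.} Let $v$ be a direction at $p\in U$, with endpoint $\xi$ in $\wt M$, and let $\gamma_ko\to\xi$. The direction from $p$ to $\gamma_ko$ tends to $v$, and it equals the direction from $p$ to $F(\gamma_k)o$. Hence $v$ has the endpoint $\xi$ in $\wt M'$ as well. Regard $\nu$ and $\nu'$ as measures on pairs of points of $\mathbb S$. The geodesics through $U$ then form the same set for both metrics, and by \eqref{eq:flux} the two measures agree on it. Both are invariant under $\Gamma=\Gamma'$, and by ergodicity the translates of this set have full measure for both. Therefore $\nu=\nu'$.

The geodesics crossing the axis of $\alpha\ne1$ are those whose endpoints separate the fixed points of $\alpha$. By \eqref{eq:flux}, the measure of a fundamental domain for $\langle\alpha\rangle$ on this set is $2\omega/(\sigma V)$ times the translation length of $\alpha$. So the translation lengths for the two metrics agree.

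Fact~\ref{fact:otal} now provides an equivariant isometry $\wt M\to\wt M'$. It fixes the attracting fixed point of every $\alpha\ne1$, and hence induces the identity on $\mathbb S$. By Step~3 it maps the geodesics through any $p\in U$ to the geodesics through $p$. It is therefore the identity on $U$, and it descends to an isometry $M\to M'$ extending $\iota$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} D.~V. Anosov, \emph{Geodesic flows on closed Riemannian manifolds of negative curvature}, Trudy Mat. Inst. Steklov. \textbf{90} (1967).

\bibitem{BD} L.~A. Bunimovich and C.~P. Dettmann, \emph{Peeping at chaos: nondestructive monitoring of chaotic systems by measuring long-time escape rates}, EPL \textbf{80} (2007), 40001.

\bibitem{BY} L.~A. Bunimovich and A.~Yurchenko, \emph{Where to place a hole to achieve a maximal escape rate}, Israel J. Math. \textbf{182} (2011), 229--252.

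\bibitem{Can} G.~Canestrari, \emph{Linear response for Sinai billiards with small holes}, arXiv:2604.19671.

\bibitem{CKD} G.~Cristadoro, G.~Knight and M.~Degli Esposti, \emph{Follow the fugitive: an application of the method of images to open dynamical systems}, arXiv:1212.0673.

\bibitem{Cr} C.~B. Croke, \emph{Rigidity for surfaces of non-positive curvature}, Comment. Math. Helv. \textbf{65} (1990), 150--169.

\bibitem{DWY} M.~Demers, P.~Wright and L.-S. Young, \emph{Escape rates and physically relevant measures for billiards with small holes}, Comm. Math. Phys. \textbf{294} (2010), 353--388.

\bibitem{De10} C.~P. Dettmann, \emph{Recent advances in open billiards with some open problems}, arXiv:1007.4166.

\bibitem{De13} C.~P. Dettmann, \emph{Open circle maps: small hole asymptotics}, Nonlinearity \textbf{26} (2013), 307--317.

\bibitem{Do} D.~Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. \textbf{147} (1998), 357--390.

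\bibitem{DK} F.~Dreher and M.~Kesseb\"ohmer, \emph{Escape rates for special flows and their higher order asymptotics}, arXiv:1605.00467.

\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, in: Infinite and finite sets, North-Holland, 1975, 609--627.

\bibitem{FP} A.~Ferguson and M.~Pollicott, \emph{Escape rates for Gibbs measures}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 961--988.

\bibitem{GGJ} Y.~Guedes Bonthonneau, C.~Guillarmou and M.~J\'ez\'equel, \emph{Scattering rigidity for analytic metrics}, arXiv:2201.02100.

\bibitem{Gu17a} C.~Guillarmou, \emph{Invariant distributions and X-ray transform for Anosov flows}, J. Differential Geom. \textbf{105} (2017), 177--208.

\bibitem{Gu17b} C.~Guillarmou, \emph{Lens rigidity for manifolds with hyperbolic trapped sets}, J. Amer. Math. Soc. \textbf{30} (2017), 561--599.

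\bibitem{HY} N.~Haydn and F.~Yang, \emph{Local escape rates for $\phi$-mixing dynamical systems}, arXiv:1806.07148.

\bibitem{He} D.~Hensley, \emph{Continued fraction Cantor sets, Hausdorff dimension, and functional analysis}, J. Number Theory \textbf{40} (1992), 336--358.

\bibitem{HP} M.~W. Hirsch and C.~C. Pugh, \emph{Smoothness of horocycle foliations}, J. Differential Geom. \textbf{10} (1975), 225--238.

\bibitem{KL} G.~Keller and C.~Liverani, \emph{Rare events, escape rates and quasistationarity: some exact formulae}, J. Stat. Phys. \textbf{135} (2009), 519--534.

\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of differential geometry I}, Interscience, 1963.

\bibitem{Li} C.~Liverani, \emph{On contact Anosov flows}, Ann. of Math. \textbf{159} (2004), 1275--1312.

\bibitem{Ma} G.~A. Margulis, \emph{On some aspects of the theory of Anosov systems}, Springer, 2004.

\bibitem{Ot} J.-P. Otal, \emph{Le spectre marqu\'e des longueurs des surfaces \`a courbure n\'egative}, Ann. of Math. \textbf{131} (1990), 151--162.

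\bibitem{PY} G.~Pianigiani and J.~A. Yorke, \emph{Expanding maps on sets which are almost invariant: decay and chaos}, Trans. Amer. Math. Soc. \textbf{252} (1979), 351--366.

\end{thebibliography}

\end{document}
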